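\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\Du}{\ket{D[u]}}
\newcommand{\DM}{\ket{D_{\rm M}}}
\newcommand{\uM}{u_{\rm M}}
\newcommand{\EK}{{\bf K}}

\begin{document}

\title{\bf Complete Dirichlet Condition on a Lump Solution
in Vacuum String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hata and Moriyama asked whether the open string coordinate $X$ and its
conjugate momentum $P$, both defined with Neumann modes, obey the
Dirichlet condition when they act on a lump projector of vacuum string
field theory. On the lumps they examined, this happens at the endpoints
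at most for $X$. We construct a lump projector on which it happens for
both $X$ and $P$, at both endpoints and at the midpoint. The projector
is defined by the conformal map of the disk onto the ideal hyperbolic
square, and all its half-string excitations share the property. Within
the lumps defined by conformal maps, we find the necessary and
sufficient condition for this endpoint behavior. It forces a string
parameter that vanishes no faster than $1/\ln(1/\sigma)$, a rate which
our solution attains. We also show that the algebraic lump and the
boundary CFT lump differ for all values of their parameters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

String field theory (SFT) is meant to describe all open string
backgrounds with one action, so that a change of background is just a
shift of the string field. Tachyon condensation \cite{Sen} is the
standard example. In Witten's theory \cite{Witten} on a D25-brane,
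lower dimensional D-branes appear as lump solutions \cite{MSZ}.

This picture contains a puzzle. The string coordinate and its momentum
are defined once and for all by cosine expansions,
\begin{align}
X(\sigma)&=\wh{x}+i\sum_{n=1}^\infty(a_n-a_n^\dagger)\,\xi_n(\sigma),
&\xi_n(\sigma)&=\sqrt{\frac2n}\cos n\sigma ,
\label{eq:X}\\
P(\sigma)&=\frac1\pi\Bigl[\wh{p}
+\sum_{n=1}^\infty(a_n+a_n^\dagger)\,\pi_n(\sigma)\Bigr],
&\pi_n(\sigma)&=\sqrt{\frac n2}\cos n\sigma ,
\label{eq:P}
\end{align}
with $[\wh x,\wh p]=i$ and $[a_m,a_n^\dagger]=\delta_{mn}$.
Yet a string attached to a lump at $x=0$ should obey the Dirichlet
condition in the transverse direction. (We keep only one such direction
and put $\alpha'=1$.)

Hata and Moriyama \cite{HM} made the puzzle into a definite test in
vacuum string field theory (VSFT) \cite{VSFT,RSZ}. There the transverse
factor $\ket D$ of a lump is a projector of the star product. One lets
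$X$ and $P$ act on $\ket D$ and eliminates $\wh x$ and $a_n$, which
leaves $\wh p$ and $a_n^\dagger$ multiplied by functions of $\sigma$.
We shall say that the {\em complete Dirichlet condition} holds at a
point of the string if there is a string parameter $s$, vanishing at
that point, such that
\begin{equation}
X(s)\ket D=s+s^3+\cdots ,\qquad P(s)\ket D=s+s^3+\cdots ,
\label{eq:test}
\end{equation}
where $X(s)=X(\sigma)$ and $P(s)=(d\sigma/ds)P(\sigma)$.
This notation, taken from \cite{HM}, means that every coefficient
function is a convergent series in odd powers of $s$. We also require
the linear term of $X(s)\ket D$ to be nonzero, so that $s$ is a good
coordinate.

The test was applied in \cite{HM} to the boundary CFT lumps $\ket{D_t}$,
$t\ge\pi/4$ \cite{BCFT,Muk}, and to the algebraic lumps $\ket{\Xi_b}$,
$b>0$ \cite{RSZ}. None of them passes at the endpoints. The closest is
$\ket{D_{\pi/4}}$, on which $X$ is Dirichlet but $P$ stays Neumann.
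At the midpoint, on the other hand, every $\ket{D_t}$ passes.

Much has since been learned about backgrounds in open SFT. Solutions for
general backgrounds have been built from boundary condition changing
operators \cite{KOS,EM}, and the boundary state of a solution can be
extracted from gauge invariant observables \cite{KMS}. These works
identify the new boundary condition by other means than
\eqref{eq:test}. The algebraic study of VSFT lumps was continued in
\cite{HM2}. As far as we know, it has remained open whether any lump
projector satisfies \eqref{eq:test} at the endpoints.

In this paper we construct one in closed form. We start from two
observations of Gaiotto, Rastelli, Sen and Zwiebach \cite{GRSZ}: a
surface state is a projector when its boundary reaches the string
midpoint, and a corner at an endpoint affects the boundary condition
obeyed by the state. We find that \eqref{eq:test} requires the
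coordinate patch to end in a cusp. The ideal hyperbolic square has
suitable cusps at the endpoints and at the midpoint, and the associated
lump passes the test at all three points. So do all its half-string
excitations. We also settle the conjecture of \cite{Muk} that
$\ket{D_t}$ and $\ket{\Xi_b}$ are the same family. Agreement was
excluded in \cite{HM} for $t=\pi/4$, and we exclude it for all $t$ and
$b$. As in \cite{HM}, states and star products are considered up to
overall normalization.

The paper is arranged as follows. In sec.\ \ref{sec:lump} we associate
a lump with a conformal map and derive the projector condition.
The new solution is given in sec.\ \ref{sec:modular}, and the general
endpoint criterion in sec.\ \ref{sec:general}.
Sec.\ \ref{sec:algebraic} deals with the algebraic lump, and
sec.\ \ref{sec:osc} with half-string oscillators and excitations.
Sec.\ \ref{sec:summary} contains a summary and the remaining questions.
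Three appendices supply the longer derivations.

\section{Lump projectors from conformal maps}
\label{sec:lump}

Let $u(z)$ be holomorphic in $|z|<1$, and continuous and one-to-one in
$|z|\le1$, with
\begin{equation}
u(-z)=-u(z),\qquad u(z^*)=u(z)^*,\qquad u'(0)>0,\qquad u(i)=i .
\label{eq:adm}
\end{equation}
We assume that $|u|<1$ except at $z=\pm i$ and possibly $z=\pm1$.
We also assume that $u$ continues conformally across the unit circle
away from these four points, and that the image of the circle has finite
length. Such a map will be called admissible. It should be thought of as
a local coordinate on the upper half of the unit $u$-disk, with the
Neumann condition on the diameter and the Dirichlet condition on the
semicircle.

For an admissible map we define
\begin{equation}
\Du=\int\! dp\,\exp\Bigl(-\frac12\,\bm a^\dagger\!\cdot Q\bm a^\dagger
+p\,\bm\ell\cdot\bm a^\dagger-\frac12\lambda p^2\Bigr)\ket p ,
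\label{eq:Du}
\end{equation}
where
\begin{align}
\lambda&=-2\ln u'(0),\qquad
\sum_{n=1}^\infty\frac{\ell_nz^n}{\sqrt{2n}}=\ln\frac{u(z)}{u'(0)z},
\label{eq:ell}\\
\sum_{m,n=1}^\infty\frac{Q_{mn}z^mw^n}{\sqrt{mn}}
&=\ln\frac{(z-w)\,u(z)u(w)\bigl(1-u(z)u(w)\bigr)}
{u'(0)\,zw\,\bigl(u(z)-u(w)\bigr)} .
\label{eq:Q}
\end{align}
The Schwarz lemma gives $\lambda>0$, so the state is a Gaussian lump
centered at $x=0$. The boundary CFT lump $\ket{D_t}$ of \cite{BCFT,Muk}
is the special case
\begin{equation}
u_t(z)=\frac{h(z)}{t+\sqrt{t^2-h(z)^2}},\qquad h(z)=\arctan z ,
\label{eq:ut}
\end{equation}
as we check in appendix \ref{app:coef}.

\subsection{Coefficient functions}

On \eqref{eq:Du} we may replace $\bm a$ by $\bm\ell\wh p-Q\bm a^\dagger$
and $\wh x$ by $i(\bm\ell\cdot\bm a^\dagger-\lambda\wh p)$. Hence
\begin{align}
X(\sigma)\Du&=i\bigl(A(\sigma)\wh p-\bm J(\sigma)\cdot\bm a^\dagger\bigr)\Du ,
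\label{eq:XD}\\
P(\sigma)\Du&=\frac1\pi
\bigl(B(\sigma)\wh p-\bm K(\sigma)\cdot\bm a^\dagger\bigr)\Du ,
\label{eq:PD}
\end{align}
with
\begin{equation}
A=\bm\ell\cdot\bm\xi-\lambda,\quad
\bm J=(Q+1)\bm\xi-\bm\ell,\quad
B=\bm\ell\cdot\bm\pi+1,\quad
\bm K=(Q-1)\bm\pi .
\label{eq:ABJK}
\end{equation}
The mode sums are defined with a factor $e^{-n\epsilon}$,
$\epsilon\to+0$, as in \cite{HM}. To state their values, write
$u(w)^k=\sum_nc_{kn}w^n$, where the $c_{kn}$ are real, and introduce
\begin{equation}
C(u)=\ln u,\qquad
I_n(u)=\sqrt{\frac n2}\,\sum_{k=1}^n\frac{c_{kn}}{k}\bigl(u^{-k}-u^k\bigr).
\label{eq:CI}
\end{equation}
Appendix \ref{app:coef} shows that
\begin{equation}
A=2\Re C,\quad J_n=2\Re I_n,\quad
B=\frac{d}{d\sigma}\Im C,\quad K_n=\frac{d}{d\sigma}\Im I_n ,
\label{eq:byCI}
\end{equation}
where the right hand sides are evaluated at $u=u(e^{i\sigma})$.
These extend the formulas found in \cite{HM} for $\ket{D_t}$.
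The advantage of the variable $u$ is that each function $F=C,I_n$
visibly obeys the reflection law
\begin{equation}
F(1/u^*)=-F(u)^* .
\label{eq:refl}
\end{equation}
In particular, $F$ is imaginary on $|u|=1$.

Since $u(z)$ is odd, $A$ and $B$ are invariant under
$\sigma\to\pi-\sigma$, while $J_n$ and $K_n$ acquire the sign $(-1)^n$.
It therefore suffices to examine \eqref{eq:test} on the left half,
$0\le\sigma\le\pi/2$.

\subsection{Projector condition}
\label{sec:proj}

Suppose that $u(1)=1$. Removing the coordinate patch from the upper half
of the $u$-disk then leaves two regions $R_+$ and $R_-$. Each is bounded
by the image of a half string and by a quarter of the unit circle.
According to \cite{GRSZ} we expect a projector. Because our maps will be
singular at the endpoints, we derive this directly.

For a function $F$ on the string, define
\begin{equation}
Z_F^+=\int_0^{\pi/2}\!d\sigma\Bigl[(\Re F)\,P(\sigma)
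+\frac{i}{2\pi}\frac{d\Im F}{d\sigma}\,X(\sigma)\Bigr].
\label{eq:Z}
\end{equation}
Let $Z_F^-$ be the same integral over $\pi/2<\sigma<\pi$, and put
$Z_F=Z_F^++Z_F^-$. From \eqref{eq:ABJK}, \eqref{eq:byCI} and
$\int_0^\pi\xi_m\pi_n\,d\sigma=(\pi/2)\delta_{mn}$ we obtain
\begin{equation}
2Z_C=i\wh x-\lambda\wh p+\bm\ell\cdot\bm a^\dagger,\qquad
2Z_{I_n}=\bigl(\bm a+Q\bm a^\dagger-\bm\ell\,\wh p\bigr)_n .
\label{eq:ann}
\end{equation}
A state annihilated by all of these operators is a multiple of $\Du$.
Indeed, the $Z_{I_n}$ fix its dependence on $\bm a^\dagger$, and $Z_C$
then fixes its dependence on $p$.

We now show that the two halves annihilate $\Du$ separately. Let $F$ be
holomorphic in $R_+$, continuous on its closure, of bounded variation
along the string, and imaginary on the quarter circle. By
\eqref{eq:XD}, \eqref{eq:PD} and \eqref{eq:byCI}, the coefficients of
$\wh p$ and $a_n^\dagger$ in $Z_F^+\Du$ are
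\begin{equation}
\frac1\pi\int\bigl(\Re F\;d\Im G-\Re G\;d\Im F\bigr)
=\frac1\pi\Im\int_{u=1}^{u=i}F\,dG ,
\label{eq:cauchy}
\end{equation}
with $G=C$ and $G=-I_n$, respectively. The integration by parts has no
boundary term because $\Re G=0$ at $u=1$ and $u=i$. Cauchy's theorem
moves the path across $R_+$ to the quarter circle. There $F$ and $G$ are
both imaginary, so $F\,dG$ is real and \eqref{eq:cauchy} vanishes.
The same argument applies to $R_-$. Thus
\begin{equation}
Z_F^\pm\Du=0
\label{eq:split}
\end{equation}
for all such $F$, and in particular for $F=C,I_n$.

The overlap conditions that define the star product state that
\begin{equation}
Z_F^+(\Psi_1*\Psi_2)=(Z_F^+\Psi_1)*\Psi_2,\qquad
Z_F^-(\Psi_1*\Psi_2)=\Psi_1*(Z_F^-\Psi_2).
\label{eq:overlap}
\end{equation}
We need not assign the midpoint to either half: the weight of $P$ in
\eqref{eq:Z} vanishes there, and the weight of $X$ is an integrable
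function. By \eqref{eq:split} and \eqref{eq:overlap}, all the operators
\eqref{eq:ann} annihilate $D[u]*D[u]$. We conclude that
\begin{equation}
D[u]*D[u]\propto D[u]
\end{equation}
for every admissible map with $u(1)=1$.

\section{Modular lump projector}
\label{sec:modular}

The reflection law \eqref{eq:refl} suggests how to satisfy
\eqref{eq:test}. The half string should lie on a curve that is mapped to
itself by $u\to1/u^*$, with $s\to-s$. The simplest such curves are
circles orthogonal to the unit circle. We therefore take the image of
$|z|<1$ to be the ideal square with vertices $1,i,-1,-i$, whose sides
are four such arcs.

The required map is an inverse modular function:
\begin{equation}
\uM(z)=\frac{\EK(m)-\EK(1-m)}{\EK(m)+\EK(1-m)},\qquad
m=\frac12+\frac{z}{1+z^2},
\label{eq:uM}
\end{equation}
where $\EK(m)=\int_0^{\pi/2}(1-m\sin^2\theta)^{-1/2}d\theta$.
It is admissible and has $\uM(1)=1$. By sec.\ \ref{sec:proj},
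\begin{equation}
\DM\equiv\ket{D[\uM]}
\end{equation}
is a projector, which we call the modular lump. Its width is fixed by
$\uM'(0)=8\pi^2/\Gamma(1/4)^4$.

On the left half of the string the map takes the form
\begin{equation}
\uM(e^{i\sigma})=U(s)\equiv\frac{1-\omega^*s}{1+\omega s},\qquad
\omega=e^{i\pi/4},
\label{eq:Us}
\end{equation}
where
\begin{equation}
s=\sqrt2\,\frac{\EK\bigl(\tan^2(\sigma/2)\bigr)}
{\EK\bigl(1-\tan^2(\sigma/2)\bigr)}
\underset{\sigma\to0}{\simeq}\frac{\pi}{\sqrt2\,\ln(8/\sigma)} .
\label{eq:s}
\end{equation}
The parameter $s$ increases from $0$ at the endpoint to $\infty$ at the
midpoint. These properties of $\uM$ are derived in appendix
\ref{app:modular}.

\subsection{Endpoint behavior}
\label{sec:end}

For real $s$, including $s=\infty$, the point $U(s)$ runs over the circle
$|u-1-i|=1$. The functions $C$ and $I_n$ are regular on this circle, so
they are analytic in $s$. Moreover, \eqref{eq:Us} gives
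$U(-s)=1/U(s)^*$. Together with \eqref{eq:refl}, this implies
\begin{equation}
F\bigl(U(-s)\bigr)=-F\bigl(U(s)\bigr)^* .
\label{eq:parity}
\end{equation}
Hence $\Re F$ is odd in $s$ and $\Im F$ is even.

The coefficients of $X(s)\DM$ are $2\Re C$ and $2\Re I_n$. Those of
$P(s)\DM$ are $B(s)=d\Im C/ds$ and $K_n(s)=d\Im I_n/ds$.
All of them are therefore odd analytic functions of $s$. The first few
are
\begin{align}
A(s)&=\ln\frac{1-\sqrt2\,s+s^2}{1+\sqrt2\,s+s^2},
&B(s)&=\frac{2s}{1+s^4},
\label{eq:AB}\\
J_1(s)&=4\uM'(0)\,\frac{s}{1+s^4},
&K_1(s)&=-2\sqrt2\,\uM'(0)\,\frac{s(1+2s^2-s^4)}{(1+s^4)^2}.
\end{align}
Since $A(s)=-2\sqrt2\,s+O(s^3)$, the linear term of $X(s)\DM$ is nonzero.
We have thus obtained our main result,
\begin{equation}
X(s)\DM=s+s^3+\cdots,\qquad P(s)\DM=s+s^3+\cdots .
\label{eq:main}
\end{equation}
{\em The modular lump obeys the complete Dirichlet condition at both
endpoints.}

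\subsection{Midpoint behavior}

Near the midpoint we use $s'=1/s$. The function
$U=(s'-\omega^*)/(s'+\omega)$ is analytic at $s'=0$, and
\eqref{eq:parity} has the same form in $s'$ as in $s$.
Also $A(1/s)=A(s)$, so the linear term is again nonzero.
Therefore \eqref{eq:main} holds at the midpoint with $s$ replaced by
$s'$. The modular lump keeps the midpoint behavior found in \cite{HM}
for $\ket{D_t}$.

\section{Endpoint behavior of a general lump}
\label{sec:general}

We next determine all admissible maps that pass the test.
{\em The state $\Du$ obeys the complete Dirichlet condition at the
endpoints if and only if $u(1)=1$ and, for small $\sigma>0$, the curve
$C=\ln u(e^{i\sigma})$ satisfies}
\begin{equation}
\Im C=\varphi(\Re C),\qquad
\varphi(x)=\varphi_2x^2+\varphi_4x^4+\cdots ,
\label{eq:cusp}
\end{equation}
{\em for some convergent even series $\varphi$ with real coefficients.}
Geometrically, the string is tangent to the Neumann boundary, and the
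coordinate patch ends in a cusp.

For sufficiency, take $s=-\Re C$. This is monotonic in $\sigma$ because
$u$ is one-to-one. Then $C(s)=-s+i\varphi(s)$ obeys $C(-s)=-C(s)^*$.
The argument of sec.\ \ref{sec:end} applies without change, and
$A=-2s$.

For necessity, assume \eqref{eq:test}. From $A=2\ln|u|\to0$ we get
$u(1)=1$, so $C=0$ at the endpoint. By \eqref{eq:byCI}, $\Re C$ is an
odd series in $s$, and $\Im C$ is an even series without constant term.
By \eqref{eq:CI}, each $I_n$ is a real linear combination of the
functions $\sinh kC$. The linear term of $J_n$ is thus a multiple of that
of $A$, and so the latter cannot vanish. We may then invert the series
for $\Re C$ and write $s$ as an odd series in $\Re C$. Substitution into
$\Im C$ gives \eqref{eq:cusp}.

This criterion explains the partial result of \cite{HM}. Suppose that
the patch has a corner, so that $\ln u\simeq-\kappa(1-z)^\alpha$ with
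$\kappa>0$ and $0<\alpha<1$. On the string we then have
$C\simeq-\kappa\sigma^\alpha e^{-i\pi\alpha/2}$, and
\begin{equation}
\lim_{\sigma\to0}\frac{\Im C}{\Re C}=-\tan\frac{\pi\alpha}{2}\ne0 .
\end{equation}
The coordinate vanishes at the endpoint, but \eqref{eq:cusp} fails.
The lump $\ket{D_{\pi/4}}$ is of this type, with $\alpha=1/2$.

In fact no power law is possible. We show in appendix \ref{app:bound}
that whenever $\Du$ satisfies \eqref{eq:test} at $\sigma=0$, there is a
constant $c>0$ such that
\begin{equation}
s(\sigma)\ge\frac{c}{\ln(1/\sigma)}
\label{eq:bound}
\end{equation}
for small $\sigma$. Since $|u(e^{i\sigma})-1|$ is asymptotically
proportional to $s$, every admissible map that is H\"older continuous at
$z=1$ fails the test. By \eqref{eq:s}, the modular lump attains the rate
in \eqref{eq:bound}. Its endpoint singularity is therefore the mildest
one compatible with \eqref{eq:test} in this class.

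\section{Algebraic lump projector}
\label{sec:algebraic}

We turn to the relation between $\ket{D_t}$ and the algebraic lump
\cite{RSZ}
\begin{equation}
\ket{\Xi_b}=\exp\Bigl(-\frac12\sum_{m,n\ge0}(C'T')_{mn}
a_m^\dagger a_n^\dagger\Bigr)\ket{\Omega_b},\qquad
\ket{\Omega_b}\propto\int\!dq\,e^{-bq^2/4}\ket q .
\end{equation}
Here $a_0=\sqrt b\,\wh p/2-i\wh x/\sqrt b$ and
$C'_{mn}=(-1)^n\delta_{mn}$. We distinguish the two lumps by star
multiplying each of them with $\Omega_b$.

We use the following facts from \cite{RSZ}. The Neumann matrices $M_0'$
and $M_\pm'$, which include the zero mode, commute with each other and
satisfy $M_+'M_-'=M_0'^2-M_0'$. The matrix $T'$ is the solution of
\begin{equation}
M_0'T'^2-(1+M_0')T'+M_0'=0
\label{eq:quad}
\end{equation}
for which $2(1-M_0'T')=1-M_0'+\sqrt{(1-M_0')(1+3M_0')}$.
The spectrum of $M_0'$ consists of $[-1/3,0]$ and an isolated eigenvalue
in $(0,1)$ \cite{FHM}, so $1-M_0'T'$ is invertible.

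Contracting one leg of the three-string vertex with $\Omega_b$ simply
removes the oscillators of that leg. The Gaussian contraction of a second
leg with $\Xi_b$ then gives a squeezed state in which $T'$ is replaced
by
\begin{equation}
M_0'+\frac{M_+'M_-'T'}{1-M_0'T'}=\frac{M_0'(1-T')}{1-M_0'T'}=T' .
\end{equation}
The last step is \eqref{eq:quad}. Hence
\begin{equation}
\Omega_b*\Xi_b\propto\Xi_b .
\label{eq:absorb}
\end{equation}
This is the zero-mode analogue of the familiar fact that the sliver
absorbs the $SL(2,R)$ vacuum \cite{RSZ}.

Now consider $\Omega_b*D_t$. In the coordinate $y=h(z)$, the state
$\ket{D_t}$ is the upper half plane with the Neumann condition on
$(-t,t)$ and the Dirichlet condition on the rest of the real axis
\cite{BCFT,Muk}. For a general Neumann interval $(y_1,y_2)$, put
$g(y)=\sqrt{(y-y_1)(y_2-y)}$. The mixed Green function shows that an
insertion $e^{iqX}(y_0)$ in this interval produces
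\begin{equation}
\langle\p X(y)\rangle\propto\frac{q\,g(y_0)}{(y-y_0)\,g(y)} ,
\end{equation}
and has the self-contraction $[4g(y_0)^2/(y_2-y_1)]^{-q^2}$.
The vector $\bm\ell$ of a state is read off from the response $p\,\rho(y)$
to the test insertion $e^{ipX}(0)$:
\begin{equation}
\ell_n=\sqrt{\frac2n}\oint\frac{dz}{2\pi i}\frac{h'(z)}{z^n}\,
\rho\bigl(h(z)\bigr).
\label{eq:rho}
\end{equation}
For $\ket{D_t}$ we have $\rho(y)=t/\bigl(y\sqrt{t^2-y^2}\bigr)$.

Multiplication by $\ket q$ inserts, next to the coordinate patch, a
strip of width $\pi/2$ with $e^{iqX}$ at the center of its edge. Up to
the reflection $y\to-y$, the Neumann interval becomes $(-t,t+\pi/2)$,
and the insertion sits at $y=\pi/2$. The integral over $q$ is a
convergent Gaussian, because $4g(\pi/2)^2/(2t+\pi/2)>2t>1$. It replaces
$q$ by its mean value $\nu p$, where $\nu$ is a constant. The response
function of $\Omega_b*D_t$ is thus
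\begin{equation}
\widetilde\rho(y)=\frac1{g(y)}
\Bigl[\frac{g(0)}{y}+\frac{\nu\,g(\pi/2)}{y-\pi/2}\Bigr],\qquad
g(y)=\sqrt{(t+y)(t+\pi/2-y)} .
\end{equation}

The functions $\rho$ and $\widetilde\rho$ have the same pole at $y=0$,
and the numbers \eqref{eq:rho} determine the rest of their Laurent
series. If $\Omega_b*D_t$ were proportional to $D_t$, we would therefore
have $\widetilde\rho=\rho$. This would make $\sqrt{(t+\pi/2-y)/(t-y)}$ a
rational function of $y$, which it is not. Comparing with
\eqref{eq:absorb}, we find that {\em $\ket{D_t}$ and $\ket{\Xi_b}$ are
different states for every $t\ge\pi/4$ and every $b>0$.}
This includes the range $10\le b\le25$, where level truncation had
suggested agreement \cite{Muk}. The argument does not exclude gauge
equivalence of the two lumps.

\section{New oscillators and excitations}
\label{sec:osc}

Two further questions were raised in \cite{HM}. One is whether the
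Dirichlet condition appears when $X$ and $P$ are expanded in oscillators
that annihilate the lump. The other, which motivated the test, is whether
it holds on excited states as well. We treat both with half-string
oscillators, in the spirit of \cite{half,GT,FKM}.

Let $u$ be admissible with $u(1)=1$. Let $\zeta(u)$ be the conformal map
of $R_+$ onto $\{|\zeta|>1,\ \Im\zeta>0\}$ that sends $u=1,\omega,i$ to
$\zeta=1,\infty,-1$. The left half string becomes $\zeta=e^{i\vartheta}$
with $0\le\vartheta\le\pi$. We write $X_+(\vartheta)=X(\sigma)$ and
$P_+(\vartheta)=(d\sigma/d\vartheta)P(\sigma)$. We define $X_-$ and $P_-$
in the same way from $X(\pi-\sigma)$ and $P(\pi-\sigma)$. The canonical
commutation relations show that
\begin{equation}
b_n^\pm=\sqrt{\frac2n}\int_0^\pi\!d\vartheta\,\sin n\vartheta
\Bigl[P_\pm(\vartheta)-\frac{in}{2\pi}X_\pm(\vartheta)\Bigr]
\label{eq:b}
\end{equation}
are two commuting sets of normalized oscillators.

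The operator $b_n^+$ equals $\sqrt{2/n}\,Z_F^+$ with $F=i\zeta^{-n}$.
This $F$ is imaginary on the quarter circle, so \eqref{eq:split} and its
mirror image give
\begin{equation}
b_n^\pm\Du=0 .
\label{eq:bvac}
\end{equation}
Inverting \eqref{eq:b}, we obtain
\begin{equation}
X_\pm=i\sum_{n=1}^\infty\sqrt{\frac2n}
\bigl(b_n^\pm-b_n^{\pm\dagger}\bigr)\sin n\vartheta,\qquad
P_\pm=\frac1\pi\sum_{n=1}^\infty\sqrt{\frac n2}
\bigl(b_n^\pm+b_n^{\pm\dagger}\bigr)\sin n\vartheta .
\end{equation}
With these oscillators, both $X$ and $P$ have Dirichlet mode functions
on every lump with $u(1)=1$, including $\ket{D_{\pi/4}}$.

For the modular lump, $R_+$ is the intersection of the disks $|u|<1$ and
$|u-1-i|<1$. The map $\zeta$ is then the M\"obius transformation
\begin{equation}
\zeta=\frac{1+is}{1-is},\qquad s=U^{-1}(u),
\end{equation}
so that $s=\tan(\vartheta/2)$ on the string. Thus $\DM$ passes the test
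in the same parameter $\vartheta$, whether we use $a_n^\dagger$ or
$b_n^{\pm\dagger}$.

We now show that all excitations of $\DM$ by finitely many
$b_n^{\pm\dagger}$ pass the test in the {\em original} oscillators.
Consider the rational functions
\begin{equation}
E_k^+(u)=\frac{u-u^{-1}}{(u+u^{-1}-\sqrt2)^k},\qquad
E_k^-(u)=E_k^+(-u),\qquad k\ge1 .
\end{equation}
They obey \eqref{eq:refl}. The only poles of $E_k^\pm$ are at
$\pm\omega$ and $\pm\omega^*$, and they have order $k$. These points lie
neither in the closed ideal square nor on the circle $|u-1-i|=1$.
Each such function $E$ therefore has a Taylor series
$E(\uM(z))=\sum_{n\ge0}e_nz^n$ with real coefficients. Substituting it
into \eqref{eq:Z} gives
\begin{equation}
Z_E=e_0\,\wh p+\sum_{n=1}^\infty\sqrt{\frac n2}\,e_na_n^\dagger ,
\label{eq:ZE}
\end{equation}
which contains neither $\wh x$ nor $a_n$.

The same operator can be written in the half-string basis. On
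$|\zeta|\ge1$ we expand $E=i\sum_nf_n\zeta^{-n}$, with real $f_n$, and
find
\begin{equation}
Z_E^+=\sum_{n=1}^\infty\sqrt{\frac n2}
\bigl(f_n\,b_n^+-f_{-n}\,b_n^{+\dagger}\bigr).
\end{equation}
Creation operators arise only from a pole at $u=\omega$, and on the right
half only from a pole at $u=-\omega^*$. Hence $Z_{E_k^\pm}$ is a nonzero
multiple of $b_k^{\pm\dagger}$, plus terms $b_n^{\pm\dagger}$ with $n<k$,
plus annihilation operators. By induction on the mode numbers and on the
number of factors, the states
\begin{equation}
\ket\Phi=Z_{E_1}\cdots Z_{E_r}\DM ,
\end{equation}
with each $E_j$ chosen among the $E_k^\pm$, span all polynomial
excitations of $\DM$ by the $b_n^{\pm\dagger}$.

Commuting $X$ and $P$ to the right, we get
\begin{align}
X(s)\ket\Phi&=\Bigl(\prod_jZ_{E_j}\Bigr)X(s)\DM
+i\sum_j\Re E_j\,\Bigl(\prod_{l\ne j}Z_{E_l}\Bigr)\DM ,\\
P(s)\ket\Phi&=\Bigl(\prod_jZ_{E_j}\Bigr)P(s)\DM
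+\frac1{2\pi}\sum_j\frac{d\Im E_j}{ds}
\Bigl(\prod_{l\ne j}Z_{E_l}\Bigr)\DM .
\end{align}
By \eqref{eq:XD}, \eqref{eq:PD} and \eqref{eq:ZE}, the right hand sides
involve only $\wh p$ and $a_n^\dagger$. The new coefficient functions
are $\Re E_j$ and $d\Im E_j/ds$. By \eqref{eq:parity} they are odd and
analytic in $s$, and the same holds in the parameter $s'$. The reflection
$\sigma\to\pi-\sigma$ merely exchanges $E_k^+$ and $E_k^-$.
Therefore {\em every half-string excitation of the modular lump obeys
the complete Dirichlet condition at both endpoints and at the midpoint.}

\section{Summary and discussions}
\label{sec:summary}

We have shown that the change of boundary condition proposed in
\cite{HM} can be realized in full. Our results are the following.
\begin{itemize}
\item The modular lump $\DM$ is a projector. On it, and on all its
half-string excitations, both $X$ and $P$ are Dirichlet at the endpoints
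and at the midpoint (table \ref{tbl}).
\item Among the lumps $\Du$, the endpoint test is equivalent to the cusp
condition \eqref{eq:cusp}. It implies the bound \eqref{eq:bound}, whose
rate is attained by $\DM$.
\item Every $\Du$ with $u(1)=1$ is annihilated by oscillators whose mode
functions are Dirichlet for both $X$ and $P$.
\item The families $\ket{D_t}$ and $\ket{\Xi_b}$ have no member in
common.
\end{itemize}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{endpoint}&\multicolumn{2}{c|}{midpoint}\\
\cline{2-5}
&$X$&$P$&$X$&$P$\\
\hline
$\ket{D_{t>\pi/4}}$ \cite{HM}&N&N&D&D\\
$\ket{D_{\pi/4}}$ \cite{HM}&D&N&D&D\\
$\DM$ and its excitations&D&D&D&D\\
\hline
\end{tabular}
\caption{Neumann (N) or Dirichlet (D) behavior of the coefficient
functions in the original oscillators.}
\label{tbl}
\end{table}

By \eqref{eq:bvac}, $\DM$ and $\ket{D_{\pi/4}}$ are the same pair of
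half-string vacua, with different functions $\vartheta(\sigma)$. They are
thus related by a reparametrization that preserves the midpoint, like the
translationally invariant projectors studied in \cite{ORZ}. Smooth
reparametrizations of this kind are gauge transformations, but the
present one is logarithmic at the endpoints. Formally the two lumps have
the same tension. We have not checked this with a regularized
normalization, nor decided whether such a reparametrization belongs to
the gauge group.

Two other questions remain. We have not imposed the linearized equation
of motion on the excitations of sec.\ \ref{sec:osc}. Also, the
oscillators \eqref{eq:b} are a different choice from those defined in
\cite{HM} through a matrix square root, and we have not computed the lump
mode functions for that choice.

\section*{Appendix}
\appendix

\section{Derivation of (\ref{eq:byCI}) and (\ref{eq:ut})}
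\label{app:coef}

For fixed $z\ne0$ and small $w$, the right hand side of \eqref{eq:Q} is
\begin{equation}
\ln\Bigl(1-\frac wz\Bigr)+\ln\frac{u(w)}{u'(0)w}
+\sum_{k=1}^\infty\frac{u(w)^k}{k}\bigl(u(z)^{-k}-u(z)^k\bigr).
\end{equation}
We take the coefficient of $w^n$ and multiply it by $\sqrt{n/2}$.
Together with \eqref{eq:ell}, this gives
\begin{align}
I_n\bigl(u(z)\bigr)&=\frac{z^{-n}}{\sqrt{2n}}-\frac{\ell_n}2
+\sum_{m=1}^\infty Q_{nm}\frac{z^m}{\sqrt{2m}},\\
C\bigl(u(z)\bigr)&=\ln z-\frac\lambda2
+\sum_{m=1}^\infty\ell_m\frac{z^m}{\sqrt{2m}} .
\end{align}
Both series converge for $|z|<1$, since $u$ vanishes only at $z=0$.
Now put $z=e^{i\sigma-\epsilon}$. As $\epsilon\to+0$,
\begin{equation}
2\Re\frac{z^{\pm m}}{\sqrt{2m}}\to\xi_m(\sigma),\qquad
\frac{d}{d\sigma}\Im\frac{z^{\pm m}}{\sqrt{2m}}\to\pm\pi_m(\sigma),
\end{equation}
and the infinite sums carry exactly the factor $e^{-m\epsilon}$.
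Comparison with \eqref{eq:ABJK} gives \eqref{eq:byCI}. The boundary
curve is continuous, piecewise analytic and of finite length. The
boundary values are therefore absolutely continuous in $\sigma$, so $B$
and $K_n$ are integrable and contain no delta functions.

For the map \eqref{eq:ut} we have $h=2tu/(1+u^2)$ and
$\sqrt{t^2-h^2}=t(1-u^2)/(1+u^2)$. Hence $\lambda=2\ln2t$ and
$(\ln u)'=th'/\bigl(h\sqrt{t^2-h^2}\bigr)$, in agreement with
\eqref{eq:rho}. Next, apply $\p_z\p_w$ to \eqref{eq:Q}. Besides
$(z-w)^{-2}$, which does not contribute to the contour integrals for
$Q_{mn}$, we obtain
\begin{align}
&-u'(z)u'(w)\Bigl[\frac1{(u(z)-u(w))^2}+\frac1{(1-u(z)u(w))^2}\Bigr]
\nonumber\\
&\qquad=\frac{h'(z)h'(w)}{(h(z)-h(w))^2}\,
\frac{h(z)h(w)-t^2}{\sqrt{(t^2-h(z)^2)(t^2-h(w)^2)}} .
\end{align}
This is the kernel that defines $Q_{mn}$ for $\ket{D_t}$ in
\cite{Muk,HM}.

\section{The map $\uM(z)$}
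\label{app:modular}

The function $m(z)$ in \eqref{eq:uM} maps the unit disk conformally onto
the plane cut along $(-\infty,0]$ and $[1,\infty)$. By the classical
theory of the modular function \cite{Ahlfors}, $W=\EK(m)/\EK(1-m)$ maps
this cut plane conformally onto
\begin{equation}
\Re W>0,\qquad|\Im W|<1,\qquad|W\pm i/2|>1/2 .
\end{equation}
This is the ideal quadrilateral with vertices $\infty,i,0,-i$.
The transformation $\uM=(W-1)/(W+1)$ takes it to the ideal square, with
$z=1,i,-1,-i$ going to $u=1,i,-1,-i$. Since $z\to-z$ sends $m$ to $1-m$,
the map is odd. The image is a Jordan domain bounded by circular arcs.
The remaining conditions for admissibility thus follow from
Carath\'eodory's theorem and Schwarz reflection. Legendre's relation and
$\EK(1/2)=\Gamma(1/4)^2/(4\sqrt\pi)$ give
\begin{equation}
\uM'(0)=\frac{d\ln\EK}{dm}\Big|_{m=1/2}
=\frac{\pi}{2\EK(1/2)^2}=\frac{8\pi^2}{\Gamma(1/4)^4}.
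\end{equation}

As $z\to e^{i\sigma}$ from inside, with $0<\sigma<\pi/2$, we have
$m\to k^{-2}+i0$, where
\begin{equation}
k^2=\frac{2\cos\sigma}{1+\cos\sigma}=1-\tan^2\frac\sigma2 .
\end{equation}
The reciprocal and imaginary modulus transformations \cite{DLMF} read
\begin{equation}
\EK(k^{-2}+i0)=k\bigl[\EK(k^2)+i\EK(1-k^2)\bigr],\qquad
\EK(1-k^{-2})=k\,\EK(1-k^2).
\end{equation}
Hence $W=\sqrt2/s+i$ with $s$ as in \eqref{eq:s}, which is equivalent to
\eqref{eq:Us}. The parameter $s$ is monotonic in $\sigma$ because $\EK$
increases on $(0,1)$. Its asymptotic form follows from $\EK(0)=\pi/2$
and $\EK(1-\delta^2)\simeq\ln(4/\delta)$.

\section{Derivation of (\ref{eq:bound})}
\label{app:bound}

By sec.\ \ref{sec:general}, any parameter satisfying \eqref{eq:test} is
asymptotically proportional to $-\Re C$, so we may take $s=-\Re C$.
Then \eqref{eq:cusp} gives $\Re u=1-s+O(s^2)$ and $\Im u=O(s^2)$ on the
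string. Consequently there is a constant $N>0$ such that every real
$y<1$ close to $1$ lies within a distance $N(1-y)^2$ of the boundary of
the image of the disk.

Koebe's theorem \cite{Pom} states that the distance from $u(x)$ to this
boundary is at least $(1-|x|^2)|u'(x)|/4$. For real $x$ close to $1$ we
thus have $(1-x)u'(x)\le4N(1-u(x))^2$. Integration yields
\begin{equation}
\frac1{1-u(x)}\le4N\ln\frac1{1-x}+\mbox{const.}
\label{eq:koebe}
\end{equation}

On the other hand, $1-u(x)$ is the Poisson integral of
$1-u(e^{i\sigma'})$. For small $\sigma$, this boundary function has
modulus at most $2s(\sigma)$ on the arc $|\sigma'|\le\sigma$. On the rest
of the circle its modulus is at most $2$, and the Poisson kernel is
$O\bigl((1-x)/\sigma'^2\bigr)$. Therefore
\begin{equation}
1-u(x)\le2s(\sigma)+O\Bigl(\frac{1-x}{\sigma}\Bigr).
\end{equation}
Choosing $1-x=\sigma^2$ and using \eqref{eq:koebe}, we obtain
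\begin{equation}
2s(\sigma)\ge\frac{1}{8N\ln(1/\sigma)+\mbox{const.}}-O(\sigma),
\end{equation}
which proves \eqref{eq:bound}.

\end{document}
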